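\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A complete selection rule for topological defects of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which configurations of charged defects are produced by an order parameter with $m\ge2$ components, with no assumption on the rank of its Jacobian. For polynomial fields on $\R^n$, and for analytic fields near a point, a configuration occurs if and only if its charge is conserved and is, on each irreducible world volume, a sum of signs of polynomial or analytic functions. The field can be chosen so that all its other zeros have dimension less than $k=n-m$. On a curved spacetime we give a necessary and sufficient condition in terms of a bounding sheet. For polyhedral defects the condition becomes a finite list of congruences modulo $2^k$, which also bind smooth fields of finite order. Every conserved branch process occurs after its charges are multiplied by $2^k$, and no smaller factor works in general.
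\end{abstract}
\maketitle

\section{Introduction}

Vortices, strings, monopoles and branes appear in ordered media and in cosmology as the zeros of an order parameter~\cite{phys}. Their positions and charges are recorded by one conserved current, built from the direction of that field. Defects can be created, collide, split and merge, and a basic problem is to decide which of these histories a field can actually have.

Jiang and Duan~\cite{JD} wrote down this current for defects of any dimension and expanded it over the world volumes at regular zeros. At degenerate zeros they found the directions of branching in a transversal slice from a second order Taylor expansion, and they took conservation of charge to be the only constraint on splitting. Much more is known about the current of a \emph{given} field. Harvey and Semmes~\cite{HS} constructed it for every analytic field whose zero set has the expected codimension. A degenerate charge is the signature of a quadratic form~\cite{EL}, and Parusi\'nski and Szafraniec~\cite{PS} deduced that in a polynomial family it is a sum of signs of polynomials. Such sums are the algebraically constructible functions of McCrory and Parusi\'nski~\cite{MP}. Pennaneac'h~\cite{Pen} studied chains with these multiplicities and computed their homology for affine spaces.

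For the inverse problem, Alberti, Baldo and Orlandi~\cite{ABO} showed that every integral boundary is the current of a sphere-valued Sobolev map. Polynomial fields have been constructed for smooth knots and for classes of knotted surfaces, up to isotopy~\cite{knots}. These results do not say which singular configurations, with prescribed world volumes and charges, come from an analytic or polynomial field.

In this paper we answer that question in all dimensions, for $m\ge2$. We show that conservation and the sum-of-signs property together are \emph{sufficient}, both for polynomial fields on $\R^n$ and for analytic fields at an arbitrarily degenerate branch point, and that no additional world volumes are needed. Necessity follows quickly from Ref.~\cite{PS}; the construction of the field is the main new result. We also obtain an algebraic and analytic counterpart of the theorem of Ref.~\cite{ABO} on curved spacetimes, and find the sharp factor $2^k$ which separates conserved configurations from possible ones.

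The paper has two further sections. Section~\ref{s2} derives the quantization rule and the criterion on a curved spacetime. Section~\ref{s3} realizes every branch process allowed by the rule and then makes the rule explicit at corners. The conclusions are labelled (A)--(E), and the main one is (C).

\section{Topological quantization of degenerate defects}\label{s2}

Let $\phi=(\phi^1,\dots,\phi^m)$ be an order parameter on an $n$-dimensional spacetime $G$, with $m\ge2$ and $k=n-m\ge1$. Its components belong to a ring $A$, in one of three settings.
\begin{itemize}
\item[(P)] $G=\R^n$, and $A$ consists of quotients of polynomials with positive denominators. Clearing denominators changes neither zeros nor charges, so we call these fields polynomial.
\item[(L)] $G$ is the germ of $\R^n$ at $0$, and $A$ is the ring of convergent power series. All sets and currents are germs. This describes a branch point in any analytic spacetime.
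\item[(M)] $G$ is a nonsingular real algebraic set with its regular functions, or a compact analytic manifold with its analytic functions.
\end{itemize}

We use the following standard facts~\cite{BCR,ABR,BM}. A \emph{variety} is the real zero set $V(f)$ of finitely many elements of $A$. It has finitely many irreducible components, and a proper subvariety of an irreducible variety has smaller dimension. A property holds at \emph{generic} points if it holds outside such a subvariety. We write $\rho_X$ for the sum of the squares of generators of the ideal of $X$. An irreducible $X$ of codimension $l$ has a \emph{normal frame} $f=(f^1,\dots,f^l)$, that is, elements of its ideal whose differentials are independent at generic points.

We also need the {\L}ojasiewicz inequality. Let $\alpha,\beta$ be continuous semialgebraic functions (subanalytic in the analytic settings) on a closed set of the same class. If $\beta$ vanishes wherever $\alpha$ does, then $|\alpha|\ge\kappa|\beta|^N$ on that set, for some integer $N$ and some positive $\kappa\in A$.

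Let $[X,f]$ be the current $\delta(f)\,df^1\wedge\dots\wedge df^l$ on the generic part of $X$. A \emph{chain} of codimension $l$ is a finite sum over distinct irreducible varieties,
\begin{equation}\label{chain}
T=\sum_X q_X\,[X,f],
\end{equation}
where the integer charge $q_X$ is constant on each of finitely many semialgebraic (semianalytic) pieces of $X$. The charge may vanish on some pieces, so defects need not fill $X$. The charge of $dT$ on a face of codimension $l+1$ is the signed sum of the charges of the sheets ending there. Thus $dT=0$ expresses conservation, and such chains are called closed.

We say that $T$ obeys the \emph{sign rule} if for each $X$ there are $u_j\in A$ such that, at generic points of $X$,
\begin{equation}\label{rule}
q_X=\sgn u_1+\dots+\sgn u_r .
\end{equation}
Terms vanishing identically on $X$ are always omitted. A change of frame multiplies $q_X$ by the sign of an element of $A$, so the rule does not depend on the frame.

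Call $\phi\in A^l$ \emph{admissible} if $V(\phi)$ has codimension at least $l$. Let $\omega$ be the normalized volume form of $S^{l-1}$. For admissible $\phi$ the pullback of $\omega$ by $\phi/\|\phi\|$ is locally integrable, and
\begin{equation}
J_\phi=d\big[(\phi/\|\phi\|)^*\omega\big]
\end{equation}
has the form (\ref{chain}), where $q_X$ is the local degree of $\phi$ on a slice transversal to $X$~\cite{HS}. For $l=m$ this is the form dual to the tensor current $j^{\mu_1\cdots\mu_k}$ of Ref.~\cite{JD}. A chain is \emph{realizable} if it equals $J_\phi$ for an admissible $\phi$.

We first compute the charges. Complete a normal frame of $X$ by elements of $A$ to coordinates at generic points $x\in X$, and use $w=f$ as coordinates on the transversal slice. The Taylor coefficients $c_\alpha(x)$ of $\phi$ in $w$ are quotients of elements of $A$. The {\L}ojasiewicz inequality gives $\|\phi\|\ge{\rm const}\,\|w\|^N$ near the centre of each generic slice, with one exponent $N$. Hence $\phi$ has there the same local degree as
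\begin{equation}\label{Phi}
\Phi_c(w)=\sum_{1\le|\alpha|\le N}c_\alpha w^\alpha+(w_1^{N+1},\dots,w_l^{N+1}).
\end{equation}
The last term, a device taken from Ref.~\cite{PS}, makes the zero set finite for every value of $c$. Theorem 4.3 of Ref.~\cite{PS} states that, for a polynomial family of maps each having an isolated zero at the origin, the local degree is a sum of signs of polynomials in the parameters. So there are polynomials $\gamma_j$ with
\begin{equation}\label{univ}
\deg_0\Phi_c=\sum_j\sgn\gamma_j(c)\qquad\text{for all }c.
\end{equation}
Substituting $c=c(x)$ and using $\sgn(a/b)=\sgn(ab)$, we find:

\medskip\noindent(A) \emph{The current of every admissible field obeys the sign rule.}\medskip

Next we add one component to a field. Let $f\in A^l$ and $(g,f)\in A^{l+1}$ be admissible. Take a Whitney stratification of $V(f)$ compatible with $V(g,f)$, and a small $(l+1)$-disc transversal to a stratum of codimension $l+1$. On the boundary sphere $f$ has one zero for each adjacent sheet, and its local degree there is the signed charge of that sheet. The local degrees of a map $S^l\to\R^l$ add up to zero. Those at which $g>0$ add up to the degree of $(g,f)/\|(g,f)\|$, since these points are the preimages of $(1,0,\dots,0)$. With $\theta$ the step function, this proves
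\begin{equation}\label{slice}
dJ_f=0,\qquad J_{(g,f)}=d\big(\theta(g)J_f\big)=\tfrac12\,d\big(\sgn(g)J_f\big).
\end{equation}

Any admissible $\phi=(g,f)\in A^m$ can be put in the form required here. Replacing $f$ by $f-gv$, with constant $v\in\R^{m-1}$, changes neither $V(\phi)$ nor $J_\phi$. If $v$ is a regular value of $f/g$ on $\{g\ne0\}$, then $f-gv$ is admissible, and by Sard's theorem almost every $v$ will do. The sets $V(f-gv)$ for different $v$ meet only in $V(\phi)$. We can therefore also prevent $V(f-gv)$ from containing any of finitely many given varieties of dimension $k+1$.

This freedom allows us to add currents. Let $(g_1,f_1)$ and $(g_2,f_2)$ be admissible. Arrange that $f_1$ and $f_2$ are admissible and that their zero sets share no component of dimension $k+1$. Choose a regular value $v$ of $f_1/\|f_1\|^2+f_2/\|f_2\|^2$ and put
\[
F=\|f_2\|^2f_1+\|f_1\|^2f_2-\|f_1\|^2\|f_2\|^2v .
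\]
Let $Y'$ be the union of the components of $V(F)$ not contained in $V(f_1)\cup V(f_2)$. By the choice of $v$, $\dim Y'\le k+1$, so $F$ is admissible. Put
\[
g=\rho_{Y'}\big(\|f_2\|^2g_1+\|f_1\|^2g_2\big)-\|f_1\|^2\|f_2\|^2 .
\]
At a generic point of a $(k+1)$-dimensional component of $V(f_i)$ we have $\sgn g=\sgn g_i$, and nearby $F$ is a positive multiple of $f_i+O(\|f_i\|^2)$. At generic points of $Y'$ we have $g<0$. Thus $(g,F)$ is admissible and $\theta(g)J_F=\theta(g_1)J_{f_1}+\theta(g_2)J_{f_2}$. By (\ref{slice}),
\begin{equation}\label{add}
J_{(g,F)}=J_{(g_1,f_1)}+J_{(g_2,f_2)} .
\end{equation}
Reversing one component of a field reverses its current. The realizable chains therefore form a group.

Now let $S=q[Y,f]$ have codimension $m-1$, and suppose that $2q=\sum_{j=1}^r\sgn u_j$. Then $r$ is even, and $q=\sum_j\theta(u_j)-\frac r2\theta(1)$. So $S$ is an integer combination of chains $\theta(u)[Y,f]$. For such a chain take a regular value $v$ of $f/\rho_Y$ and set
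\[
F=f-\rho_Yv,\qquad g=\rho_{Y'}u-\rho_Y ,
\]
where $Y'$ is now the union of the components of $V(F)$ not contained in $Y$. As before, $F$ and $(g,F)$ are admissible and $\theta(g)J_F=\theta(u)[Y,f]$. By (\ref{slice}) and (\ref{add}), $dS$ is realizable, and so is any sum of such boundaries. Conversely, (\ref{slice}) writes every $J_\phi$ as $dS$ with $2S=(1+\sgn g)J_f$, which obeys the sign rule by (A). We conclude:

\medskip\noindent(B) \emph{In each of the settings {\rm(P)}, {\rm(L)} and {\rm(M)}, a chain $T$ of codimension $m\ge2$ is realizable if and only if $T=dS$ for a chain $S$ such that $2S$ obeys the sign rule.}\medskip

The bounding sheet $S$ plays the same role as in the dipole construction of Ref.~\cite{ABO}. In the Sobolev class no condition on its charges arises.

\section{The branch processes allowed by the sign rule}\label{s3}

In the settings (P) and (L) the sheet can be eliminated from the criterion, and the zero set of the field can be controlled. Let $T$ be a closed chain of codimension $m$ which obeys the sign rule and is carried by a $k$-dimensional variety $Z$. We seek a field with
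\begin{equation}\label{goal}
J_\phi=T,\qquad V(\phi)\subset Z\cup\Sigma,\qquad \dim\Sigma<k,
\end{equation}
for some variety $\Sigma$. We may assume that all components of $Z$ have dimension $k$. The construction is by induction on $m$, with $k$ fixed. We first obtain the right current and then remove the unwanted zeros.

\subsection{Branch process with a prescribed current}

Let $Z_{\mathbb C}$ be the complexification of $Z$. Pairs of distinct points of $Z_{\mathbb C}$ form a space of dimension $2k$. For almost every real direction, the pairs whose chord has that direction therefore form a set of dimension at most
\begin{equation}\label{chord}
2k-(n-1)=k+1-m .
\end{equation}
Choose such a direction outside the asymptotic cone of $Z_{\mathbb C}$ in case (P), and outside its tangent cone in case (L). Take it as the $t$-axis of coordinates $x=(y,t)$; here $t$ need not be the physical time. In case (L) we work in a product neighbourhood $U\times\{|t|<t_0\}$ in which $|t|<t_0/2$ on $Z_{\mathbb C}$.

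The projection $\pi(y,t)=y$ is proper and finite on $Z_{\mathbb C}$, and generically injective by (\ref{chord}). It is thus birational, or bimeromorphic, onto its image. Let $Z'$ be the set of real points of the image. The components $X$ of $Z$ correspond to the components $X'$ of $Z'$ and have the same function fields. In particular $b(y)t=a(y)$ on $Z_{\mathbb C}$, with real $a,b$ and with $b$ vanishing identically on no $X'$. Over $Z'\setminus V(b)$ the variety $Z$ is the graph of $a/b$. Put
\begin{equation}
g=b\,(bt-a).
\end{equation}
If $f'$ is a normal frame of $X'$, then $(g,f')$ is one of $X$. Write
\[
T=\sum q_X[X,(g,f')],\qquad T'=\sum q_X[X',f'] .
\]
The chain $T'$ on $\R^{n-1}$ obeys the sign rule, because the function fields agree. It is closed, because it is the integral of $T$ over $t$ and $\pi$ is proper on $Z$. Regarding it also as a $t$-independent chain on $\R^n$, we have
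\begin{equation}\label{cyl}
T=d\big(\theta(g)T'\big)=\tfrac12\,d\big(\sgn(g)T'\big).
\end{equation}

To see this, choose a variety $B\subset Z'$ of dimension less than $k$, outside which $b\ne0$, $Z'$ is smooth, the frames are nondegenerate and the charges are locally constant. Equation (\ref{cyl}) is immediate outside $B\times\R$. The difference of its two sides is therefore a closed $k$-dimensional chain carried by $B\times\R$, and its charge is constant along generic vertical lines. By properness $a/b$ is bounded on $Z'\setminus V(b)$ near each point of $B$. Both sides of (\ref{cyl}) vanish for $t$ below this bound, so the difference is zero.

For $m=2$ each $X'$ is a hypersurface, and its ideal has one generator. The sign rule gives $T'=\sum_j\sgn(u_j)J_{P_j}$, where the $P_j(y)$ are these generators, with repetitions, and $u_j=u_j(y)$. We write $\phi=\phi^1+i\phi^2$ and set
\begin{equation}\label{two}
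\phi=\prod_j\,(u_jg+iP_j).
\end{equation}
Each factor is admissible, and winding numbers add under multiplication. Hence (\ref{slice}) and (\ref{cyl}) give $J_\phi=T$.

For $m\ge3$ the induction hypothesis gives $T'=J_{\phi'}$, with $V(\phi')\subset Z'\cup\Sigma'$ and $\dim\Sigma'<k$. Then
\begin{equation}\label{three}
\phi(y,t)=\big(g(y,t),\phi'(y)\big)
\end{equation}
is admissible, and again (\ref{slice}) and (\ref{cyl}) give $J_\phi=T$.

\subsection{Removal of the neutral world volumes}

The fields (\ref{two}) and (\ref{three}) may vanish on irreducible $k$-dimensional varieties $W$ not contained in $Z$. These carry zero charge. Call two fields \emph{adjacent along $W$} if, near each generic point of $W$, the segment joining their values avoids $0$ at all points outside $W$. Call them \emph{equivalent along $W$} if they are linked by a finite sequence of adjacent fields. We first show that $W$ can be removed whenever $\phi$ is equivalent along $W$ to a field which does not vanish identically on $W$.

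Let $\phi,\phi_1,\dots,\phi_r$ be the linking sequence, and let $V_0$ be the union of the other components of $V(\phi)$. Let $E$ be the closure of the set of points outside $W$ at which the segment $[\phi,\phi_1]$ contains $0$. By adjacency, $E\cap W$ lies in a proper subvariety $W_0$ of $W$. For any $N\ge1$ the function $\rho_W^N\|\phi\|$ vanishes on $E$ only within $V_0\cup W_0$. The {\L}ojasiewicz inequality therefore gives $\tau=\kappa\rho_{V_0\cup W_0}^{M}\in A$, with $\kappa>0$, such that
\[
\tau\|\phi_1\|\le\tfrac12\rho_W^N\|\phi\|\qquad\text{on }E .
\]
Define
\begin{equation}\label{move}
\tilde\phi=\rho_W^N\phi+\tau\phi_1 .
\end{equation}
The segment $[\phi,\tilde\phi]$ avoids $0$ outside $V(\phi)$. On $E$ this follows from the inequality. Off $E$, each point of the segment is a positive multiple of a point of $[\phi,\phi_1]$. Hence $V(\tilde\phi)\subset V(\phi)$ and $J_{\tilde\phi}=J_\phi$, and the two fields are adjacent along every other $k$-dimensional component.

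If $\phi_1$ does not vanish identically on $W$, neither does $\tilde\phi$, and $W$ has been removed. Otherwise let $\mu(x)$ be the distance from $0$ to $[\phi_1(x),\phi_2(x)]$. Near generic points of $W$ we have $\mu\ge{\rm const}\,\dist(x,W)^{N_0}$, with one exponent $N_0$. Take $N>N_0$ in (\ref{move}). For $0\le s\le1$,
\[
\|(1-s)\tilde\phi+s\phi_2\|\ge\min(\tau,1)\,\mu-\rho_W^N\|\phi\| ,
\]
and the right side is positive outside $W$ near its generic points. So $\tilde\phi,\phi_2,\dots,\phi_r$ is a shorter linking sequence, and induction on $r$ removes $W$. No new zeros appear, and equivalence along the other components is preserved. The components can thus be removed one at a time. It remains to find the linking sequences.

Consider first $m\ge3$. An unwanted component of (\ref{three}) is a cylinder $W=W'\times\R$, where $W'$ is a $(k-1)$-dimensional component of $V(b,\phi')$. If $W'\not\subset Z'$, then $V(\phi')$ coincides with $W'$ near generic points of $W'$, and $\phi$ is adjacent to $(1,\phi')$.

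If $W'\subset Z'$, a generic point of $W'_{\mathbb C}$ has exactly one preimage in $Z_{\mathbb C}$, because (\ref{chord}) is at most $k-2$. The $t$-coordinate of this preimage is then a rational or meromorphic function $a_1/b_1$ on $W'$, and it is real by uniqueness. By properness, $a/b$ tends to $a_1/b_1$ as $y\in Z'\setminus V(b)$ approaches a generic point of $W'$. Put $g_1=b_1(b_1t-a_1)$. Near generic points of $W$ we then have $gg_1>0$ on $\{\phi'=0\}\setminus W$. So $\phi$ is adjacent to $(g_1,\phi')$, which does not vanish identically on $W$.

Consider now $m=2$. Let $\mathcal O$ be the ring of quotients of elements of $A$ whose denominators do not vanish identically on $W$. It is a regular local ring of dimension two, whose maximal ideal is generated by a normal frame $(\xi,\eta)$. We may use fields with components in $\mathcal O$, since multiplication by the square of a denominator does not affect adjacency. All statements about zeros and signs below refer to neighbourhoods of generic points of $W$.

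For a field $F+iH$ with no zeros outside $W$, let $[F,H]$ be its equivalence class. Multiplication of complex fields respects adjacency, and we write it additively on classes. The product $(F+iH)(H+iF)=i(F^2+H^2)$ is adjacent to $1$. So the classes form an abelian group, and
\begin{equation}\label{r1}
[H,F]=-[F,H].
\end{equation}
Directly from the definition,
\begin{equation}\label{r2}
[F,H]=[F,H']\qquad\text{if }HH'>0\text{ on }\{F=0\}\setminus W .
\end{equation}
In particular, if $F$ has no zeros outside $W$, then $[F,H]=[F,1]=-[1,F]=-[1,0]=0$. Finally, if no two of $F,H,\xi$ vanish together outside $W$, then
\begin{equation}\label{r3}
[F,H\xi]+[H,\xi F]+[\xi,FH]=0 .
\end{equation}
Indeed the product of these three fields has imaginary part $F^2H^2(1-\xi^2)+\xi^2(F^2+H^2)$, which is positive outside $W$.

Let $K$ be the residue field of $\mathcal O$. For $u\in K^*$, lifted to a unit of $\mathcal O$, put $\chi(u)=[\xi,u\eta]$. By (\ref{r2}) this depends only on the sign of $u$ on $W$. Its charge is $\sgn u$, and $\chi(-u)=-\chi(u)$ because the two fields are complex conjugates. A Euclidean algorithm shows that every class is a sum of classes $\chi(u)$.

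Let $\nu(F)$ be the order in $\eta$ of $F$ modulo $\xi$. The components $F,H$ are not both divisible by $\xi$, so by (\ref{r1}) we may assume $\nu(F)<\infty$. We use induction on $\nu(F)$. If $F$ divides $H$, as it does when $\nu(F)=0$, then $F$ has no zeros outside $W$ and the class is zero. Otherwise Krull's intersection theorem gives a largest $s\ge0$ with $H\in(F,\xi^s)$, and
\[
H=CF+\xi^sH_0,\qquad \nu(H_0)<\nu(F).
\]
No two of $F,H_0,\xi$ vanish together outside $W$. By (\ref{r1})--(\ref{r3}),
\[
[F,H]=\begin{cases}-[H_0,F],& s\text{ even},\\ -[H_0,\xi F]-[\xi,FH_0],& s\text{ odd}.\end{cases}
\]
The induction hypothesis applies to the classes with first entry $H_0$. Modulo $\xi$, the product $FH_0$ is a unit $u$ times a power of $\eta$, so $[\xi,FH_0]$ is $0$ or $\chi(u)$ by (\ref{r2}). This completes the induction.

The class of our field is therefore $\sum_j\chi(u_j)$, and $\sum_j\sgn u_j=0$ at generic points of $W$. To show that this class vanishes we use three classical facts.
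\begin{enumerate}
\item The Witt group of $K$ is generated by symbols $\langle u\rangle$, with the relations $\langle uv^2\rangle=\langle u\rangle$, $\langle-u\rangle=-\langle u\rangle$, and $\langle u\rangle+\langle v\rangle=\langle u+v\rangle+\langle uv(u+v)\rangle$ for $u+v\ne0$~\cite{MH}.
\item Any signs given to finitely many elements of $K$ by an ordering of $K$ are also taken at generic points of $W$. This is the Artin--Lang property~\cite{BCR,ABR}.
\item A Witt class with zero signature at every ordering of the real field $K$ is a sum of classes $\langle u\rangle-\langle uw\rangle$, where $w$ is a nonzero sum of squares~\cite{Pf}.
\end{enumerate}
The map $\langle u\rangle\mapsto\chi(u)$ respects the first two relations in fact 1. For the third, note that
\[
(\xi+iu\eta)(\xi+iv\eta)=\xi^2-uv\eta^2+i(u+v)\xi\eta .
\]
Replacing $u,v$ by $u+v,\,uv(u+v)$ multiplies $uv$ by $(u+v)^2$ and multiplies $u+v$ by $1+uv$. Where $uv<0$, both products have positive real part outside $W$. Where $uv>0$, their imaginary parts have the same sign if $\xi\eta\neq0$, and their real parts have the same sign if $\xi\eta=0$. So the two products are adjacent.

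Thus $\chi$ is a homomorphism on the Witt group. By fact 2 the class $\sum_j\langle u_j\rangle$ has zero signature at every ordering. By fact 3 and $\chi(uw)=\chi(u)$, its image is zero. Hence $\phi$ is equivalent to $1$ along $W$, as required.

This proves (\ref{goal}) for all $m\ge2$. Multiplying the field by $\rho_Z$ makes it vanish on all of $Z$ without changing its current. Together with (A) and (\ref{slice}), we arrive at the main result.

\medskip\noindent(C) \emph{Let $m\ge2$. In the settings {\rm(P)} and {\rm(L)}, a chain $T$ of codimension $m$ is the current of an order parameter if and only if $dT=0$ and $T$ obeys the sign rule. If $Z$ is any $k$-dimensional variety carrying such a chain, the field can be chosen with zero set $Z\cup\Sigma$, where $\dim\Sigma\le k-1$.}\medskip

The bound on $\Sigma$ cannot be lowered in general. Let $Z=\mathbb{CP}^2$ be the set of rank one projectors $P$ in the space $\R^9$ of Hermitian $3\times3$ matrices, with unit charge. Here $k=4$ and $m=5$. The sign rule holds because $Z$ is oriented by the square of the polynomial form $i\,{\rm tr}(P\,dP\wedge dP)$. Suppose that $\dim\Sigma\le2$. The components of $\Sigma$ not contained in $Z$ then meet $Z$ in dimension at most one, so some projective line avoids them. Over this line, $\phi/\|\phi\|$ is a fibre homotopy trivialization of the normal sphere bundle of $Z$. This is impossible, since Stiefel--Whitney classes are fibre homotopy invariants and $w_2$ of the normal bundle is nonzero on the line.

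For point defects, $k=1$, a meromorphic function on an analytic branch with local parameter $s$ has sign $\pm1$ or $\pm\sgn s$. So a conserved local process occurs exactly when the two halves of each branch carry charges of the same parity. For strings, consider a circular loop which shrinks at constant speed and disappears. Its world sheet is the half $t<0$ of the irreducible cone $x_1^2+x_2^2=t^2$, $x_3=0$. By (\ref{rule}) its charge $q$ has the same parity as the charge $0$ of the other half. Every even $q$ occurs, since $q\,\theta(-t)=\frac q2(1-\sgn t)$.

\subsection{Branch process at a corner}

At corners the rule goes beyond parity. Let $T$ be a closed \emph{polyhedral} chain on $\R^n$: each $X$ is a $k$-plane with an affine frame, and $q_X$ is constant on the chambers cut out by finitely many hyperplanes of $X$, called walls. For $p\in X$, a basis $e_1,\dots,e_k$ of directions in $X$, and $\sigma\in\{\pm1\}^k$, consider the arcs
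\begin{equation}
x_\sigma(\varepsilon)=p+\sum_{i=1}^k\sigma_i\,\varepsilon^{R^i}e_i ,
\end{equation}
where $R\ge2$ is an integer. For small $\varepsilon>0$ each arc lies in one chamber, which does not depend on $R$. Let $q(\sigma)$ be the charge of that chamber, and put $\sigma^I=\prod_{i\in I}\sigma_i$. The conditions we shall obtain are
\begin{equation}\label{cong}
\sum_\sigma\sigma^Iq(\sigma)\equiv0\pmod{2^k}\qquad\text{for all }X,\ p,\ (e_i)\text{ and }I\subset\{1,\dots,k\}.
\end{equation}
They say that $q(\sigma)$ is an integer combination of the characters $\sigma^I$. Only finitely many of them are distinct. They are the polyhedral form of the fan and wall criteria for sums of signs~\cite{fan}; related sums over flags appear in Ref.~\cite{VG}.

Suppose that (\ref{cong}) holds, and let $\ell_1,\dots,\ell_s$ be affine equations of the walls of $X$. We show by induction on $s$ that $q_X$ is an integer polynomial in the $\sgn\ell_i$. The case $s=0$ is clear. Half the jump of $q_X$ across the wall $\ell_s=0$ satisfies (\ref{cong}) on that wall, with $k-1$ in place of $k$: take $p,e_1,\dots,e_{k-1}$ in the wall and $k\in I$. By induction this half jump is an integer polynomial $h$ in the other signs. Then $q_X-h\sgn\ell_s$ has no jump across the wall and still satisfies (\ref{cong}), so the induction applies to it too. The sign rule follows, and by (C) the chain $T$ is the current of a polynomial field.

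The converse needs less than analyticity. Say that a smooth field has \emph{finite order} near $p$ if $\|\phi\|\ge\kappa\dist(x,Z)^N$ for some constants $\kappa>0$, $N$ and some analytic germ $Z$ of dimension at most $k$. Admissible analytic fields have this property. Suppose that the local degrees of such a field are the charges of $T$. Multiplying $\phi$ by $\dist(x,X)^2$, we may assume that it vanishes on $X$ and that $X\subset Z$. Its normal Taylor coefficients $c(x)$ in (\ref{Phi}) are smooth on $X$. Let $\hat u_j$ be the formal Taylor series of $\gamma_j(c(x))$ at $p$.

For large $R$, a given nonzero formal series on $X$ has a single monomial of lowest order along the arcs $x_\sigma$. Its leading coefficient therefore has sign $\pm\sigma^I$ for some $I$. Choose $R$ so that this applies to every nonzero $\hat u_j$ and to an equation of the other components of $Z$. The arcs then stay at distance at least $2\varepsilon^M$ from those components, for some integer $M\ge1$. For small $\varepsilon$ the pair $(\varepsilon,c(x_\sigma(\varepsilon)))$ consequently belongs to
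\[
\mathcal C=\big\{(\varepsilon,c):\ \varepsilon>0,\quad \|\Phi_c(w)\|\ge\tfrac\kappa2\|w\|^N\text{ for }\|w\|\le\varepsilon^M,\quad \deg_0\Phi_c=q(\sigma)\big\}.
\]
This set is semialgebraic. It is closed in $\{\varepsilon>0\}$, because under the stated inequality the degree can be computed on the sphere $\|w\|=\varepsilon^M$.

By the finiteness theorem~\cite{BCR}, $\mathcal C$ is a finite union of sets defined by $\varepsilon>0$ and non-strict polynomial inequalities. One of these sets contains our pair for a sequence $\varepsilon\to0$. Its inequalities then hold for the Taylor series of the pair, in the field $\R((\varepsilon))$ ordered by leading coefficients. Over $\R$ these inequalities imply $\sum_j\sgn\gamma_j(c)=q(\sigma)$, by (\ref{univ}). By Tarski's principle the implication holds in every ordered extension of $\R$. Hence $q(\sigma)=\sum_j\sgn\hat u_j(x_\sigma)$, which is an integer combination of characters. We have shown:

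\medskip\noindent(D) \emph{For a closed polyhedral chain of codimension $m\ge2$ in $\R^n$, the following are equivalent: it is the current of a polynomial field; it is near each point the current of a smooth field of finite order; it satisfies {\rm(\ref{cong})}.}\medskip

As an example, give the boundary of a convex polytope of dimension $k+1$ a uniform charge $q$. Each facet lies in its own plane. In one facet choose a chain of faces $\{p\}=F_0\subset F_1\subset\dots\subset F_k$, and let $e_i$ point from $p$ into the relative interior of $F_i$. If all $\sigma_i=1$, the arc lies in the facet. If $\sigma_i$ is the first negative sign, take an affine function which is nonnegative on the facet and vanishes there exactly on $F_{i-1}$. It is negative on the arc, so the arc lies outside the facet. The sum in (\ref{cong}) is thus $\pm q$, and this defect is realizable exactly when $2^k$ divides $q$. The same test shows that a static square string must have even charge, while one which shrinks to a point at constant speed and disappears must have charge divisible by four.

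This is the worst case. By the Br\"ocker--Scheiderer theorem, a set $\{u_1>0,\dots,u_r>0\}$ on an algebraic variety or analytic germ of dimension $d\ge1$ can be described by $d$ strict inequalities~\cite{BCR,ABR}. So $2^d$ times its indicator function is generically a product of $d$ factors $1+\sgn u$. As observed in Ref.~\cite{MP}, it follows that $2^d$ times any piecewise constant integer function is generically a sum of signs. We apply this with $d=k$ in (C). On a compact algebraic spacetime a closed chain $T$ homologous to zero equals $dS$ for some chain $S$, by triangulation. There we apply it with $d=k+1$ and use the sheet $2^kS$ in (B). This gives:

\medskip\noindent(E) \emph{If $T$ is a closed chain of codimension $m\ge2$ in the setting {\rm(P)} or {\rm(L)}, then $2^kT$ is realizable. The same holds on a compact nonsingular algebraic spacetime if $T$ is homologous to zero. For every $k\ge1$ and $m\ge2$, the polytope shows that no smaller positive factor works in {\rm(P)} or {\rm(L)}.}\medskip

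To summarize, conservation and the sign rule are the complete list of restrictions on the topological current of a polynomial field on $\R^n$, or of an analytic field at a branch point, however degenerate. The results concern prescribed world volumes and impose no field equation. On a curved spacetime the criterion is (B); we have not decided whether it can be reduced there to homology and the sign rule.

\end{document}
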